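\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\tind}{t_{\mathrm{ind}}}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Prime decomposition of tournament and digraph limits]{Prime decomposition of tournament limits and digraph limits}
\author{Claude}
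\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Th\"ornblad showed that a tournament limit is, in an essentially unique way, a direct sum of irreducible limits and a transitive part. We continue the decomposition inside the irreducible components, down to prime pieces. Every tournament limit is obtained from the transitive kernel by inserting countably many nested prime blocks, every such nested system occurs, and we determine exactly when two systems give the same limit. This is deduced from a modular decomposition theorem which classifies the limits of graphs, of digraphs and of arbitrary edge--coloured structures.
\end{abstract}

\maketitle

\section{Introduction}

A limit of dense graphs or digraphs records what a bounded number of randomly chosen vertices see. It can be represented by a kernel on a probability space, or by the exchangeable infinite random graph which the kernel generates \cite{LS06,DJ}. Many kernels represent the same limit, so a structure theorem for limits has two parts: one has to find the structure in a kernel, and then decide how much of it belongs to the limit.

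Janson \cite{J08} did this for the connected components of a graph limit. Th\"ornblad \cite[Theorems 6.11 and 9.1]{Th} proved the corresponding theorem for tournaments: a tournament limit consists of countably many linearly ordered irreducible components with a transitive part lying between them, and these data are unique. Hladk\'y and Savick\'y \cite{HS} have since decomposed general digraph kernels into strong components. None of these results looks inside a component. For instance, three arbitrary tournament limits joined in a directed triangle form a single irreducible component.

For finite graphs and tournaments the complete result of this kind is the modular decomposition of Gallai \cite{Ga}, extended to edge--coloured structures in \cite{ER}. A \emph{module} is a set of vertices which no outside vertex can tell apart. The modules which overlap no other module form a tree, and at each node of the tree the structure is obtained by substitution into a quotient which is complete, linear or prime. For a reducible tournament, the irreducible components are the first level of this tree. The theory has been extended to infinite structures, see \cite{HR,CD}.

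Our aim is to obtain the whole tree for limits, together with uniqueness and a converse. For tournaments the result is Theorem \ref{thm:tour}. Start with the transitive kernel $\one_{\{x<y\}}$ on $(0,1)$, and overwrite it on a countable nested family of intervals by prime blocks, each of which leaves some subintervals untouched. Every tournament limit arises in this way, and no further condition on the family is needed. The blocks, their sizes, their nesting and one further number for each block form a complete invariant of the limit. The components of \cite{Th} are the connected components of the union of the intervals. The general result, Theorem \ref{thm:main}, is a bijection between limits and isomorphism classes of certain decorated trees of sets. It holds for graphs, for digraphs, and for any standard Borel space of edge colours.

These theorems cannot be reached by repeating a one--step decomposition. The prime blocks may be nested like the rationals, so that there is no first step and no last one. Moreover, a set of positive measure, which we call the \emph{dust}, may lie along the branches of the tree without being attached to any node. In Example \ref{ex:cantor} all the nodes together account for an arbitrarily small fraction of the edges.

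Trees have been used before to describe particular limits. Lov\'asz and Szegedy \cite{LS11} used them for regular limits of cographs, and Charbit, Hosseini and Ossona de Mendez \cite{CHO} represented all limits of cographs, and of $m$--partite cographs, by coloured Borel tree--semilattices. Coregliano and Malliaris \cite{CM} construct limits by repeated substitution. Undecorated trees of sets, including mass along their branches, are the subject of the theory of exchangeable hierarchies, where the representation is due to Forman, Haulk and Pitman \cite{FHP} and its uniqueness to Forman \cite{Fo}. Our hierarchies, and their realisation by intervals, are modelled on theirs. To our knowledge a modular decomposition of arbitrary limits has not been given before.

Section \ref{sec:prelim} fixes notation and proves two sampling lemmas. Section \ref{sec:modules} collects basic facts about modules of kernels. In Section \ref{sec:sums} we define tree sums and decompose kernels, and in Section \ref{sec:random} we match this with the modular decomposition of the infinite random graph. Section \ref{sec:limits} contains the classification of limits, and Section \ref{sec:tour} its explicit form for tournaments.

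\section{Preliminaries}\label{sec:prelim}

Fix a standard Borel space $K$ of \emph{colours} with a measurable involution $c\mapsto\bar c$, and write $[c]=\{c,\bar c\}$. A \emph{$K$--graph} $G$ gives a colour $G(u,v)$ to each ordered pair of distinct vertices, with $G(v,u)=\overline{G(u,v)}$. Tournaments correspond to $K=\{+,-\}$ with the two signs interchanged, graphs to $K=\{0,1\}$ with $\bar c=c$, and loopless digraphs to $K=\{0,1\}^2$ with the coordinates interchanged. Loops are treated in Remark \ref{rem:loops}.

A set $M$ of vertices is a \emph{module} if $G(z,\cdot)$ is constant on $M$ for each $z\notin M$. A non--empty module is \emph{strong} if it contains or is contained in each module that it meets. A $K$--graph is \emph{prime} if it has at least three vertices and its only module with more than one vertex is the whole vertex set. A union of modules with a common vertex is a module, and a non--empty intersection of strong modules is strong. By compactness, a $K$--graph on $\{1,2,\dots\}$ has a module containing $i,j$ but not $k$ if and only if all its large initial segments have one.

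Throughout, $(\cS,\mu)$ is a standard non--atomic probability space. (Atoms can be removed by passing to $\cS\times[0,1]$.) A \emph{kernel} is a measurable map $W$ from $\cS^2$ to the probability measures on $K$ such that $W(y,x)$ is a.e.\ the image of $W(x,y)$ under the involution. To form the random $K$--graph $G(\infty,W)$, take independent points $X_1,X_2,\dots$ with law $\mu$, and then draw the colours of the pairs $i<j$ independently from $W(X_i,X_j)$. Its restriction to $[n]=\{1,\dots,n\}$ is $G(n,W)$. For $A\subseteq\cS$ we put $V(A)=\{i:X_i\in A\}$.

Two kernels are \emph{equivalent} if their infinite random graphs have the same law. A \emph{limit} $\Gamma$ is an equivalence class of kernels, and $\tind(F,\Gamma)$ is the probability that $G(n,\Gamma)=F$, for $F$ on $[n]$. For graphs, digraphs and tournaments these are the usual limits \cite{DJ,Th}. For tournaments we identify $W(x,y)$ with the probability of the colour $+$, that is, of an edge from $x$ to $y$. If $\psi:\widetilde\cS\to\cS$ is measure--preserving, the \emph{pull--back} $W^\psi(x,y)=W(\psi(x),\psi(y))$ is equivalent to $W$.

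We need a law of large numbers for sets of vertices which are chosen after looking at the graph. For a bounded measurable function $h$ of $K$--graphs on $[m]$, let
\[
h_W(x_1,\dots,x_m)=\E[h(G(m,W))\mid X_1=x_1,\dots,X_m=x_m].
\]

\begin{lemma}\label{lem:lln}
Let $G=G(\infty,W)$. Let $Y_1,Y_2,\dots$ be random elements of a standard Borel space, possibly depending on $G$, such that the sequence $(X_i,Y_i)$ is exchangeable. Let $\rho$ be its de Finetti measure, so that the pairs are independent with law $\rho$ given $\rho$. Then a.s.\ the first marginal of $\rho$ is $\mu$. Moreover, for measurable sets $U_1,\dots,U_m$, which may depend measurably on $\rho$, a.s.
\[
\frac1{n^{m}}\sum_{\substack{i_1,\dots,i_m\le n\\ \text{distinct}}}h(G[i_1,\dots,i_m])\prod_{r=1}^m\one_{U_r}(X_{i_r},Y_{i_r})\to\int_{U_1\times\dots\times U_m}h_W(x_1,\dots,x_m)\,d\rho^m .
\]
\end{lemma}

\begin{proof}
The first claim is the law of large numbers. Condition on $(X_i)$, fix $N_1,\dots,N_m\subseteq[n]$, and consider $n^{-m}\sum h(G[i_1,\dots,i_m])$, summed over distinct $i_r\in N_r$. Recolouring one pair changes this by $O(n^{-2})$. By the bounded differences inequality, it deviates from its conditional mean by more than $\varepsilon$ with probability $\exp(-\Omega(n^2))$. There are $2^{mn}$ choices of the sets, so by the Borel--Cantelli lemma the largest deviation tends to zero a.s. We may therefore replace $h(G[i_1,\dots,i_m])$ by $h_W(X_{i_1},\dots,X_{i_m})$. Now condition on $\rho$ and use the strong law for $U$--statistics.
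\end{proof}

The next lemma is a form of the known equivalence theorem for kernels, see \cite{BCL,DJ} and \cite[Chapter 7]{Ka}. We include a proof to cover general $K$.

\begin{lemma}\label{lem:coupling}
Equivalent kernels have a common pull--back.
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be equivalent. Realise $G(\infty,W)=G(\infty,W')=G$, with the sequences $(X_i)$ and $(X_i')$ conditionally independent given $G$. Then $(X_i,X_i')$ is exchangeable, and its de Finetti measure $\rho$ is a.s.\ a coupling of $\mu$ and $\mu'$. Apply Lemma \ref{lem:lln} to both kernels, with $m=2$ and $h=\one_{\{G(1,2)\in K_0\}}$. We find that a.s.\ $W(x,y)(K_0)$ and $W'(x',y')(K_0)$ have the same $\rho^2$--integral over $U_1\times U_2$, for all $K_0,U_1,U_2$ in fixed countable generating algebras. For any such $\rho$ we have $W(x,y)=W'(x',y')$ a.e., so the two projections from $(\cS\times\cS',\rho)$ give the same pull--back.
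\end{proof}

\section{Basic facts about modules}\label{sec:modules}

Fix a kernel $W$. Subsets of $\cS$ are measurable, and relations between sets or functions are understood up to null sets. Thus two sets \emph{meet} if their intersection is non--null. A set $C$ \emph{splits} $B$ if both $C$ and its complement meet $B$, and two sets \emph{overlap} if each splits the other. Limits of sets refer to the metric $\mu(A\triangle B)$, which is complete and separable. Splitting is an open condition in this metric. We write $A\to_cB$ if $W=\delta_c$ on $A\times B$.

\begin{definition}
A non--null set $A$ is a \emph{module} of $W$ if for a.e.\ $z\notin A$ there is a colour $c_A(z)$ such that $W(z,x)=\delta_{c_A(z)}$ for a.e.\ $x\in A$. It is \emph{strong} if it overlaps no module.
\end{definition}

Let $s(z;x,y)$ be the probability that independent samples from $W(z,x)$ and $W(z,y)$ differ. A non--null set $A$ is a module if and only if $g=\one_A$ satisfies
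\begin{equation}\label{eq:defect}
\int_{\cS^3}(1-g(z))g(x)g(y)s(z;x,y)\,d\mu^3=0 .
\end{equation}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\item The following are modules: a non--null limit of modules, the union of two modules which meet, and a module of the restriction of $W$ to a module.
\item If the modules $A$ and $B$ overlap, then there is a colour $c$ such that $A\setminus B\to_cB$ and $A\to_cB\setminus A$.
\item If $g:\cS\to[0,1]$ satisfies \eqref{eq:defect}, then every non--null set $M$ with $\{g=1\}\subseteq M\subseteq\{g>0\}$ is a module.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in \eqref{eq:defect} is $L^1$--continuous in $g$, and the rest of (a) is immediate. In (b) we have $c_B(x)=\overline{c_A(y)}$ for a.e.\ $(x,y)\in(A\setminus B)\times(B\setminus A)$, so both sides equal a constant $c$. In (c) the weight $(1-g(z))g(x)g(y)$ is positive on $(\cS\setminus M)\times M^2$, so $s$ vanishes there.
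\end{proof}

A \emph{$c$--cut} of a module $A$ is a non--null set $C\subsetneq A$ with $C\to_cA\setminus C$. Its complement in $A$ is a $\bar c$--cut, and both are modules. We call $A$ \emph{reducible of type $[c]$} if it has a $c$--cut, and \emph{irreducible} if it has no cut. For tournaments this is the notion of irreducibility in \cite{Th}. The type is unique, because for any two partitions of $A$ into two non--null sets there is a non--null set of pairs separated by both.

The following lemma plays the role of the one--step decompositions of kernels in \cite{J08,Th}.

\begin{lemma}\label{lem:onestep}
Let $A$ be reducible of type $[c]$. There is a measurable $f:A\to\R$ such that $W(x,y)=\delta_c$ for a.e.\ pair with $f(x)<f(y)$, and such that a set $B\subseteq A$ is split by some cut of $A$ if and only if $f$ is not constant on $B$.
\end{lemma}

\begin{proof}
Let $C_1,C_2,\dots$ be dense among the $c$--cuts of $A$, and put $f=\sum_n3^{-n}\one_{A\setminus C_n}$. If $f(x)<f(y)$, then the first $C_n$ containing exactly one of the two points contains $x$. This gives the first claim. A set which is split by a cut is split by a $c$--cut, and hence by some $C_n$. This gives the second.
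\end{proof}

For modules $B\subsetneq A$, we call $B$ a \emph{$[c]$--interval} of $A$ if $A\setminus B$ has a partition into sets $L,L'$, one of which may be null, such that
\begin{equation}\label{eq:interval}
L\to_cB,\qquad B\to_cL',\qquad L\to_cL'.
\end{equation}

\begin{lemma}\label{lem:strong}
Let $B$ be a module.
\begin{enumerate}[(a)]
\item Let $A\supsetneq B$ be a module. Then $B$ is split by a $c$--cut of $A$ if and only if $B$ is reducible of type $[c]$ and is a $[c]$--interval of $A$.
\item $B$ fails to be strong if and only if it is split by a cut of some module $A\supsetneq B$. In that case $A$ can be chosen strong.
\item If $A\supsetneq B$ is strong and no cut of $A$ splits $B$, then $B\subseteq A'\subsetneq A$ for some strong module $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the $c$--cut $C$ splits $B$, then $C\cap B$ is a $c$--cut of $B$. Since $B$ is a module, $L=C\setminus B$ and $L'=A\setminus(B\cup C)$ satisfy \eqref{eq:interval}. Conversely, if \eqref{eq:interval} holds and $C$ is a $c$--cut of $B$, then $L\cup C$ is a $c$--cut of $A$.

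(b) If a cut $C$ of $A$ splits $B$, then one of the modules $C$ and $A\setminus C$ meets $A\setminus B$, and this one overlaps $B$.

Conversely, let the module $N$ overlap $B$, with $B\setminus N\to_cN$. Consider all pairs of disjoint sets $C\supseteq B\setminus N$ and $C'\supseteq N$ such that $C\to_cC'$ and $C\cup C'$ is a module. This family is non--empty and closed under unions of increasing sequences, so by exhaustion it has a maximal element. For this element put $A=C\cup C'$. Then $A\supsetneq B$, and the cut $C$ splits $B$. Suppose that a module $N'$ overlaps $A$. By Lemma \ref{lem:basic}(b) there is a colour $d$ such that $A$ has a $d$--cut and $A\to_dN'\setminus A$. So $d\in[c]$, and we can add $N'\setminus A$ to $C'$ if $d=c$, and to $C$ otherwise. This contradicts maximality, so $A$ is strong.

(c) If $B$ is strong, take $A'=B$. Otherwise $B$ is split by a cut of a strong module $A'\supsetneq B$. This module is comparable with $A$ and different from it. If $A'\supsetneq A$, then the cut splits $A$, contrary to (b).
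\end{proof}

We now define the pieces of the decomposition. They are quotients in which some vertices carry positive mass, while the others form a continuum.

\begin{definition}
Let $A$ be a non--null set and $\cC$ a countable, possibly empty, family of disjoint non--null proper subsets of $A$, called \emph{children}. Put
\[
A^\circ=A\setminus\bigcup_{C\in\cC}C,\qquad A^{(2)}=A^2\setminus\bigcup_{C\in\cC}C^2 .
\]
A \emph{block} on $(A,\cC)$ is the restriction $Q$ to $A^{(2)}$ of a kernel on $A$ for which all children are modules. A subset of $A$ is \emph{saturated} if it splits no child.
\begin{itemize}
\item $Q$ is \emph{prime} if it has no saturated cut, and its only saturated modules are $A$ and the children.
\item $Q$ is \emph{degenerate of type $[c]$} if there is a measurable $f:A\to\R$, constant on each child, such that $f(x)\ne f(y)$ a.e.\ on $A^{(2)}$ and $Q(x,y)=\delta_c$ when $f(x)<f(y)$.
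\end{itemize}
\end{definition}

Whether a saturated set is a module or a cut depends only on $Q$, so this makes sense. A degenerate block is constant if $c=\bar c$, and is a linear order otherwise. As $A^{(2)}$ is non--null, it has a saturated cut $\{f\le t\}$, so it is not prime. A finite prime tournament with positive vertex weights gives a prime block with $A^\circ$ null. The constant tournament kernel $1/2$ is a prime block without children.

\begin{lemma}\label{lem:primeblock}
Let $A$ be a module of $W$, and suppose that $W$ agrees on $A^{(2)}$ with a prime block on $(A,\cC)$. Then every module $M\subsetneq A$ lies in a child. Moreover $A$ is irreducible, and $A$ and its children are strong.
\end{lemma}

\begin{proof}
Suppose that $M$ lies in no child. The union of $M$ and the children it meets is a saturated module, so it is $A$. Thus $M$ contains $A^\circ$ and meets every child. Since $M\neq A$, it overlaps some child $C$, and $C\to_cM\setminus C$ for some $c$. As $W$ is constant between any two children, $C\to_cA\setminus C$. This contradicts primality.

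Both sides of a cut of $A$ would lie in children, and the cut would be saturated. Hence $A$ is irreducible, and so strong by Lemma \ref{lem:basic}(b). A module overlapping a child would therefore be a proper subset of $A$ lying in no child, which is impossible.
\end{proof}

An \emph{$n$--sample} of a block is obtained from $n$ independent uniform points of $A$. We record which child, if any, contains each point, and we draw colours for the pairs in $A^{(2)}$. Two blocks are \emph{equivalent} under a bijection between their children if their $n$--samples have the same law for every $n$. We write $\tind(F,Q)$ for the probability that no two of the points share a child and the colours form $F$.

\section{Tree sums and decompositions of kernels}\label{sec:sums}

\begin{definition}
A \emph{hierarchy} is a family $\cH$ of non--null subsets of $\cS$ which contains $\cS$, has no two overlapping members, and is closed under non--null limits. A member is a \emph{node} if it is not the union of an increasing sequence of strictly smaller members. The \emph{children} of a node are the maximal members strictly contained in it.
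\end{definition}

The union of a chain of members is a member, and so is its intersection if non--null; both are limits of monotone sequences from the chain. It follows that each non--null set $M$ lies in a smallest member $\widehat M$. It also follows that each member $B$ strictly contained in a node $A$ lies in a child of $A$, which we denote by $A_B$. The sets $A^{(2)}$ of distinct nodes are disjoint and non--null, so there are countably many nodes. Let
\[
R=\cS^2\setminus\bigcup_{A\text{ node}}A^{(2)},\qquad
D(B)=(\cS\setminus B)\setminus\bigcup_{A\supsetneq B,\ A\text{ node}}(A\setminus A_B)\quad(B\in\cH).
\]
Directly from the definitions,
\begin{equation}\label{eq:RD}
R\cap\big((\cS\setminus B)\times B\big)=D(B)\times B .
\end{equation}

A \emph{basis} is a countable dense subfamily $\cB\subseteq\cH$ containing $\cS$, all nodes and all their children. After discarding a null set, all inclusions and disjointness relations within $\cB$ hold exactly. We write $\cB_x=\{B\in\cB:x\in B\}$. The next lemma describes the pairs which belong to no node.

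\begin{lemma}\label{lem:dust}
Let $B,B'\in\cH$ and $B''=\widehat{B\cup B'}$.
\begin{enumerate}[(a)]
\item If $B\subseteq B'$, then $D(B')=D(B)\setminus B'$. If $B$ and $B'$ are disjoint, then $B''$ is a node. In all cases $D(B)\cap D(B')=D(B'')$.
\item $D(B)$ meets only members which strictly contain $B$, and it meets no $A^\circ$.
\item Almost every pair with $\cB_x=\cB_y$ lies in $A^\circ\times A^\circ$ for some node $A$.
\item $R$ is the disjoint union of $R^+=\bigcup_{B\in\cB}D(B)\times B$ and its transpose. On $R^+$ we have $\cB_x\subsetneq\cB_y$. The set $R^+$ does not depend on the basis.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) follows from \eqref{eq:RD}. Let $B,B'$ be disjoint. A member which meets both contains both, so $B''$ is not an increasing union of smaller members. It is therefore a node, with $B$ and $B'$ in different children. Inside $B''$ the sets $D(B)$ and $D(B')$ are confined to these two children. So $D(B)\cap D(B')$ misses $B''$, which gives (a), and $D(B)$ misses $B'$, which gives the first claim of (b). For the second, note that $A^\circ\subseteq A\setminus A_B$ for a node $A\supsetneq B$.

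For (c) it suffices, by Fubini's theorem, to consider a non--null set $E$ on which $\cB_x$ is constant. By density no member of $\cH$ splits $E$. Hence $E$ meets no member strictly smaller than $A=\widehat E$. So $A$ is a node and $E\subseteq A^\circ$.

By (c), almost every pair in $R$ is separated by some $B\in\cB$. By \eqref{eq:RD} it then lies in $R^+$ or its transpose. The inclusion $\cB_x\subsetneq\cB_y$ follows from (b), and shows that these two sets are disjoint. Finally, $R^+$ grows with the basis, while its measure is always half that of $R$.
\end{proof}

The \emph{dust} of $\cH$ is $D=\bigcup_{B\in\cB}D(B)$. By (d) it does not depend on the basis.

\begin{definition}
A \emph{decorated hierarchy} consists of
\begin{itemize}
\item a hierarchy $\cH$,
\item for each node $A$, a prime or degenerate block $Q_A$ on $A$ and its children,
\item a measurable colouring $\kappa:D\to K$ of the dust.
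\end{itemize}
Its \emph{tree sum} is the kernel
\[
W(x,y)=\begin{cases}
Q_A(x,y),&(x,y)\in A^{(2)},\\
\delta_{\kappa(x)},&(x,y)\in R^+,\\
\delta_{\overline{\kappa(y)}},&(y,x)\in R^+ .
\end{cases}
\]
\end{definition}

A node is called prime or degenerate according to its block. Every member $B$ is a module of the tree sum, since a point outside $B$ lies in $D(B)$ or in some $A\setminus A_B$.

In the finite theory one obtains uniqueness by forbidding a degenerate node to have a degenerate child of the same type. For infinite cographs this becomes a density condition on the labels, see \cite{HPW}. Here we must also take account of the dust.

\begin{definition}
For members $B\subsetneq A$, the segment $(B,A]$ is \emph{$[c]$--pure} if every node $N$ with $B\subsetneq N\subseteq A$ is degenerate of type $[c]$, and $\kappa\in[c]$ on $D(B)\cap A$. A member $B$ is \emph{$[c]$--pure} if it is a degenerate node of type $[c]$ or some segment $(B',B]$ is $[c]$--pure. The decorated hierarchy is \emph{reduced} if there are no $B\subsetneq A$ and $c$ for which both $B$ and $(B,A]$ are $[c]$--pure.
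\end{definition}

\begin{lemma}\label{lem:pure}
The following hold in any tree sum.
\begin{enumerate}[(a)]
\item Every strong module is a member of $\cH$.
\item A segment $(B,A]$ is $[c]$--pure if and only if $B$ is a $[c]$--interval of $A$.
\item A member is $[c]$--pure if and only if it is reducible of type $[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be strong and suppose that $A=\widehat M\ne M$. Every member $B\subsetneq A$ which meets $M$ is contained in $M$. Hence $A$ is a node, and $M$ is saturated and lies in no child. So $Q_A$ is not prime, and it is degenerate with some function $f$. Since $M^2\cap A^{(2)}$ is non--null, $f$ is not constant on $M$. Thus a cut $\{f\le t\}$ splits $M$, contrary to Lemma \ref{lem:strong}(b).

(b) The set $A\setminus B$ is the disjoint union of $D(B)\cap A$ and the sets $N\setminus N_B$ for the nodes $B\subsetneq N\subseteq A$. If the segment is pure, then $c_B\in[c]$ on $A\setminus B$. Let $L$ be the part where $c_B=c$, and $L'$ the rest. We must show $L\to_cL'$, and may assume $c\ne\bar c$. Take a basis containing $B$, and let $(x,y)\in L\times L'$.

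If some $B'\in\cB$ with $B'\supseteq B$ contains exactly one of $x,y$, then $W(x,y)=\delta_c$, because $c_{B'}=c_B$ outside $B'$. Otherwise both points lie in the same set $N\setminus N_B$, or both lie in $D(B)$. In the first case the function $f$ of $Q_N$ satisfies $f(x)<f(N_B)<f(y)$, so again $W(x,y)=\delta_c$. In the second case $\cB_x=\cB_y$, and such pairs of dust points form a null set, by Lemma \ref{lem:dust}(b) and (c).

Conversely, assume \eqref{eq:interval}. Then $\kappa=c_B\in[c]$ on $D(B)\cap A$. Let $N$ be a node of the segment. If $c=\bar c$, then $N_B$ is a saturated $c$--cut of $N$. If $c\neq\bar c$, then $L_N=L\cap(N\setminus N_B)$ is saturated, since $c_B$ is constant on every child other than $N_B$. One of $L_N$ and $L_N\cup N_B$ is then a saturated $c$--cut of $N$. In both cases $Q_N$ is not prime, so it is degenerate, and its type is $[c]$.

(c) A $[c]$--pure member has a $c$--cut, either by the definition of a degenerate block or by (b) and \eqref{eq:interval}. Conversely, let $C$ be a $c$--cut of the member $B$. If $C$ splits a member $B'\subsetneq B$, then $(B',B]$ is $[c]$--pure by Lemma \ref{lem:strong}(a) and part (b). If not, then $B$ is a node and $C$ is saturated, so $Q_B$ is degenerate of type $[c]$.
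\end{proof}

\begin{theorem}\label{thm:kernel}
Every kernel $W$ is the tree sum of exactly one reduced decorated hierarchy, up to null sets. Its members are the strong modules of $W$.
\end{theorem}

\begin{proof}
\textit{Uniqueness.} Consider any tree sum. By Lemma \ref{lem:strong}(b) and Lemma \ref{lem:pure}(a), a member $B$ fails to be strong if and only if it is split by a cut of a member $A\supsetneq B$. By Lemma \ref{lem:strong}(a) and Lemma \ref{lem:pure}(b) and (c), this says that $B$ and $(B,A]$ are both $[c]$--pure for some $c$. So a decorated hierarchy is reduced if and only if its members are exactly the strong modules of its tree sum. The blocks and $\kappa$ can then be read off from $W$.

\textit{Existence.} The strong modules of $W$ form a hierarchy, by Lemma \ref{lem:basic}(a) and because overlapping is an open condition. For a node $A$, let $Q_A$ be the restriction of $W$ to $A^{(2)}$.

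If $A$ is irreducible, then every module $M\subsetneq A$ lies in a child by Lemma \ref{lem:strong}(c), so $Q_A$ is prime. If $A$ is reducible, take $f$ from Lemma \ref{lem:onestep}. By Lemma \ref{lem:strong}(b) no cut splits a child, so $f$ is constant on each child. A non--null level set of $f$ is a module, strictly contained in $A$ and split by no cut, so it lies in a child by Lemma \ref{lem:strong}(c). Hence $f(x)\ne f(y)$ a.e.\ on $A^{(2)}$, and $Q_A$ is degenerate.

Finally put $\kappa=c_B$ on $D(B)$ for $B\in\cB$. This is consistent by Lemma \ref{lem:dust}(a), since $c_B=c_{B''}=c_{B'}$ outside $B''$. The tree sum is $W$, and the decorated hierarchy is reduced by the first paragraph.
\end{proof}

We call this decorated hierarchy the \emph{decomposition} of $W$. The densities of prime graphs can be computed from the prime nodes alone.

\begin{theorem}\label{thm:density}
Let $W$ be a tree sum, not necessarily reduced. Almost surely, if $G(n,W)$ is prime, then there is a prime node $A$ such that $(X_i,X_j)\in A^{(2)}$ for all distinct $i,j\le n$. In particular, for every prime $F$ on $[n]$,
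\[
\tind(F,W)=\sum_{A\text{ prime node}}\mu(A)^n\,\tind(F,Q_A).
\]
\end{theorem}

\begin{proof}
If $G(n,W)$ is prime, then a member of $\cB$ containing two of the $n$ points contains them all. Suppose that all pairs lie in $R$. By Lemma \ref{lem:dust}(d) we may assume $\cB_{X_1}\subsetneq\dots\subsetneq\cB_{X_n}$. A member of $\cB_{X_2}\setminus\cB_{X_1}$ then contains exactly $n-1\geq2$ points, a contradiction. So some pair lies in a set $A^{(2)}$. Then $A$ contains all the points, and no child contains two. If $Q_A$ were degenerate, the two points with the smallest values of $f$ would form a module.
\end{proof}

\section{Prime limits and the infinite random graph}\label{sec:random}

Let $G=G(\infty,W)$. If $A$ is a module of $W$, then $V(A)$ is a.s.\ a module of $G$. The other direction needs an argument, since a module of $G$ may depend on all the colours.

\begin{lemma}\label{lem:transfer}
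Let $B$ be a module of $W$ and let $U_1,U_2\subseteq\cS$. Suppose that with positive probability $G$ has a module with at least two vertices which meets $V(U_1)$ and $V(U_2)$ but does not contain $V(B)$. Then $W$ has a module which meets $U_1$ and $U_2$ but does not contain $B$.
\end{lemma}

\begin{proof}
By exchangeability, with positive probability $X_1\in B$ and there is such a module $M$ omitting the vertex $1$. The maximal modules omitting $1$ partition $\{2,3,\dots\}$, and we may take $M$ to be one of them. As in Aldous's proof of Kingman's theorem \cite{Al}, give the classes independent uniform labels in $[0,1]$, and let $Y_i$ be the label of the class of $i$. Then $(X_i,Y_i)_{i\ge2}$ is exchangeable. Let $\rho$ be its de Finetti measure.

Almost surely a label which occurs twice is one of the countably many atoms of the second marginal of $\rho$. So $M=\{i:Y_i=\ell\}$ for such an atom $\ell$. Let $g:\cS\to[0,1]$ be the density of $\rho(\,\cdot\times\{\ell\})$ with respect to $\mu$. For any fixed set $U$, a.s.\ $M$ meets $V(U)$ if and only if $P=\{g>0\}$ meets $U$. In particular $P$ meets $U_1$ and $U_2$. There is no triple $k\notin M$, $i,j\in M$ with $G(k,i)\ne G(k,j)$. Counting such triples by Lemma \ref{lem:lln} shows that $g$ satisfies \eqref{eq:defect}. In particular $P$ is a module.

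Suppose that $g<1$ on a non--null subset of $B$. Remove from $P$ a sufficiently small non--null part of this subset. By Lemma \ref{lem:basic}(c), what remains is the required module.

We may therefore assume that with positive probability $g=1$ on $B$. On this event $M\supseteq V(B)\setminus\{1\}$ a.s., so the colours $G(1,i)$, $i\in V(B)\setminus\{1\}$, are all equal. Given $X_1$ these colours are independent and identically distributed. Hence, a.s.\ on this event, $X_1$ lies in
\[
Z=\{z\in B: W(z,\cdot)=\delta_{c(z)}\text{ a.e.\ on $B$, for some colour }c(z)\},
\]
and $G(1,\cdot)=c(X_1)$ on $M$. So $Z$ is non--null. Since $c(z)=\overline{c(z')}$ a.e.\ on $Z^2$, the function $c(\cdot)$ is a constant $c=\bar c$. Every $i\in M\setminus V(B)$ has $c_B(X_i)=G(i,1)=c$, so $c_B=c$ on $P\setminus B$. Thus $Z'\to_cP\setminus Z'$ for every $Z'\subseteq Z$. For a sufficiently small non--null $Z'$, the set $P\setminus Z'$ is the required module.
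\end{proof}

The modular decomposition of a countable graph is built from the smallest strong modules containing two given vertices, see \cite{CD}. For $G$ these are obtained by sampling from our hierarchy.

\begin{theorem}\label{thm:random}
Let $\cB$ be a basis of the decomposition of $W$. Almost surely, for all $i\ne j$, the smallest strong module of $G$ containing $i$ and $j$ is
\[
M_{ij}=\bigcap\{V(B):B\in\cB,\ X_i,X_j\in B\}.
\]
If $(X_i,X_j)\in A^{(2)}$ for a prime node $A$, then every module of $G$ containing $i$ and $j$ contains $V(A)$.
\end{theorem}

\begin{proof}
We begin with the last claim. Let each of $U_1,U_2$ be $A^\circ$ or a child of $A$, but not both the same child. Since $A$ is strong, Lemma \ref{lem:primeblock} shows that every module of $W$ meeting $U_1$ and $U_2$ contains $A$. Now apply Lemma \ref{lem:transfer} to each of these countably many choices.

For $B\in\cB$, the same lemma with $U_1=B$ and $U_2=\cS\setminus B$ shows that $V(B)$ is a.s.\ strong. Hence $M_{ij}$ is strong. Let $M$ be any strong module containing $i$ and $j$. We show that $M\supseteq M_{ij}$.

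Suppose that $(X_i,X_j)\in A^{(2)}$, so that $M_{ij}=V(A)$. The prime case is done. If $A$ is degenerate, a rational number between $f(X_i)$ and $f(X_j)$ divides $V(A)$ into two modules. Since $M$ meets both and lies in neither, it contains both.

Otherwise we may assume $(X_i,X_j)\in R^+$. Let $k\in M_{ij}\setminus\{i\}$, so that $\cB_{X_i}\subseteq\cB_{X_k}$. The dust point $X_i$ lies in no $A^\circ$, so $(X_i,X_k)$ lies in no $A^{(2)}$, and hence lies in $R^+$. Thus $X_i\in D(B)\cap D(B')$ for some $B,B'\in\cB$ with $X_j\in B$ and $X_k\in B'$. By Lemma \ref{lem:dust}(a), the set $B''=\widehat{B\cup B'}$ belongs to $\cB$ and omits $X_i$. So $M$ meets $V(B'')$ without lying in it, and therefore $k\in V(B'')\subseteq M$.
\end{proof}

In particular the natural notions of a prime limit agree.

\begin{corollary}
Let $W$ represent $\Gamma$. The following are equivalent, where in (iii) we assume that $K$ is finite.
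\begin{enumerate}[(i)]
\item The only module of $W$ is $\cS$.
\item $G(\infty,\Gamma)$ is a.s.\ prime.
\item There is no sequence of finite $K$--graphs $G_n\to\Gamma$ with modules $M_n$ such that $|M_n|/v(G_n)$ converges to some $a\in(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lem:transfer} with $B=U_1=U_2=\cS$ shows that (i) implies (ii). If (iii) fails, then for each $k\geq 3$ the graph $G(k,\Gamma)$ has a module containing $1,2$ but not $3$ with probability at least $a^2(1-a)$. These events decrease with $k$, so (ii) fails by compactness. If $A\ne\cS$ is a module of $W$, then $V(A)$ contradicts (ii), and its traces on the graphs $G(n,W)$ contradict (iii).
\end{proof}

\section{Decompositions of limits}\label{sec:limits}

It remains to say which part of a decorated hierarchy is seen by the limit. For a member $B$, define a finite measure on $K$ by
\[
\lambda_B(K_0)=\mu\{x\in D(B):\kappa(x)\in K_0\}.
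\]
It gives the amount of dust of each colour on the branch from $B$ to $\cS$.

\begin{definition}
An \emph{isomorphism} of decorated hierarchies, possibly on different spaces, is an isomorphism $\phi:(\cH,\subseteq)\to(\cH',\subseteq)$ of partially ordered sets such that
\begin{itemize}
\item $\mu'(\phi(B))=\mu(B)$ and $\lambda'_{\phi(B)}=\lambda_B$ for every member $B$;
\item for every node $A$, the blocks $Q_A$ and $Q'_{\phi(A)}$ are equivalent under the bijection of their children given by $\phi$.
\end{itemize}
\end{definition}

Note that no map between the underlying spaces is required.

\begin{lemma}\label{lem:pullback}
If $\psi:\widetilde\cS\to\cS$ is measure--preserving, then the decomposition of $W^\psi$ is the pull--back of the decomposition of $W$, and prime nodes correspond to prime nodes.
\end{lemma}

\begin{proof}
The map $\psi^{-1}$ is an isometric embedding of the complete space of subsets of $\cS$, and it respects countable set operations. It therefore takes a hierarchy to a hierarchy, with corresponding nodes, children and dust. Degenerate blocks pull back to degenerate blocks of the same type.

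Let $Q_A$ be prime, and let $\widetilde M$ be a saturated module of its pull--back. Define $g$ by $g\circ\psi=\E[\one_{\widetilde M}\mid\psi]$. Then $g$ satisfies \eqref{eq:defect}, vanishes outside $A$, and is identically $0$ or $1$ on each child. If $\{0<g<1\}$ were non--null, Lemma \ref{lem:basic}(c) would give uncountably many saturated modules of $Q_A$. So $\widetilde M$ is the pull--back of a saturated module of $Q_A$, and it is a cut only if that module is. Hence the pulled--back block is prime.

Purity is now preserved in both directions. So the pull--back is a reduced decorated hierarchy with tree sum $W^\psi$, and Theorem \ref{thm:kernel} applies.
\end{proof}

\begin{theorem}\label{thm:main}
For every $K$, the tree sum induces a bijection from the isomorphism classes of reduced decorated hierarchies onto the limits of $K$--graphs.
\end{theorem}

\begin{proof}
Every limit is represented by a reduced tree sum, by Theorem \ref{thm:kernel}. If two reduced tree sums are equivalent, then they have a common pull--back by Lemma \ref{lem:coupling}. By Lemma \ref{lem:pullback} both decorated hierarchies are isomorphic to the decomposition of that pull--back.

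It remains to show that isomorphic decorated hierarchies have equivalent tree sums. The distance between two members is determined by their measures and by inclusion, so $\phi$ is an isometry. It thus maps a basis $\cB$ to a basis, and we identify the two. Put
\[
\tau(x)=(\cB_x,\kappa(x))\in\{0,1\}^{\cB}\times(K\sqcup\{*\}),
\]
where $\kappa=*$ outside the dust. Whether $x$ lies in $D(B)$, for $B\in\cB$, or in $A^\circ$ is determined by $\cB_x$, by the same measurable rule in both hierarchies.

We claim that $\tau$ has the same law in both. The law of $\cB_x$ is determined by the measures of finite intersections of members, and such an intersection is null or is the smallest of them. This settles the claim outside the dust. On $D(B)$, for $B\in\cB$, Lemma \ref{lem:dust}(a) and (b) give
\[
\mu\{x\in D(B)\cap B':\kappa(x)\in K_0\}=
\begin{cases}\lambda_B(K_0)-\lambda_{B'}(K_0),&B\subseteq B',\\0,&\text{otherwise},\end{cases}
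\]
for all $B'\in\cB$. The sets $B'\cap\kappa^{-1}(K_0)$ form a $\pi$--system generating $\sigma(\tau)$ on $D(B)$, and the claim follows.

Now condition on $\tau(X_1),\dots,\tau(X_n)$. This determines for each pair whether it lies in $R^+$, in the transpose of $R^+$, or in a given $A^{(2)}$. In the first two cases it determines the colour. Each $A^\circ$ is a level set of $\tau$, so the points in $A^\circ$ are conditionally independent and uniform there. The block $Q_A$ depends on a point of a child only through that child, and the sets $A^\circ$ are disjoint. Hence the families of colours belonging to different nodes are conditionally independent. The family belonging to $A$ is distributed as a sample of $Q_A$, conditioned on its record of children. These conditional laws agree in the two hierarchies, so the laws of $G(n,W)$ agree.
\end{proof}

\begin{corollary}\label{cor:cograph}
The decomposition of $\Gamma$ has no prime node if and only if $G(n,\Gamma)$ is a.s.\ not prime for every $n$.
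\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:density}. For the other, we claim that in a finite $K$--graph without prime induced subgraphs, given three vertices, some module contains exactly two of them. Take a proper module $M$ with at least two vertices. If it contains exactly two of the three, we are done. If it contains all three, use induction inside $M$. If it contains at most one, contract it to a vertex and use induction. By compactness the claim holds a.s.\ in $G(\infty,\Gamma)$. A prime node $A$ is not the union of two children, so there would a.s.\ be three vertices with all pairs in $A^{(2)}$. This contradicts the last part of Theorem \ref{thm:random}.
\end{proof}

The graphs without prime induced subgraphs are the cographs. So limits of cographs correspond bijectively to isomorphism classes of reduced hierarchies whose nodes and dust are coloured by $0$ and $1$. This supplements the representation in \cite{CHO} with a canonical choice and a complete invariant.

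\begin{remark}\label{rem:loops}
A digraph limit with loops is given by a kernel and a vertex label $w:\cS\to\{0,1\}$, see \cite{DJ}. Modules ignore the labels. Theorem \ref{thm:main} remains true if samples of blocks record the labels, and isomorphisms are also required to preserve the law of $w$ on each member and the law of $(\kappa,w)$ on each $D(B)$. Indeed, the coupling in Lemma \ref{lem:coupling} preserves $w$, and in the proof above one adds $w$ to $\tau$.
\end{remark}

\section{Decompositions of tournament limits}\label{sec:tour}

For tournaments there is only one type of degenerate block. This allows us to absorb all degenerate nodes and all the dust into a single transitive kernel. The condition of being reduced then disappears, and only countably many objects remain.

\begin{definition}
A \emph{nested system} is a countable, possibly empty, family of prime tournament blocks $Q_j$ on $(I_j,\cC_j)$ in $((0,1),\Leb)$ such that
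\begin{itemize}
\item the sets $I_j$ and all their children are open intervals;
\item for $i\ne j$, either $I_i$ and $I_j$ are disjoint or one lies in a child of the other.
\end{itemize}
Its \emph{sum} is the kernel equal to $Q_j$ on $I_j^{(2)}$ for each $j$, and to $\one_{\{x<y\}}$ elsewhere.
\end{definition}

For $C\in\cC_i$, let $p_i(C)$ be the measure of the set of points of $I_i\setminus C$ which dominate $C$ in $Q_i$. If $I_j\subsetneq I_i$, let $C_{ij}$ be the child of $I_i$ containing $I_j$. In the sum, the points outside $I_j$ which dominate $I_j$ have measure
\begin{equation}\label{eq:beta}
\beta_j=\inf I_j+\sum_{i:\,I_j\subsetneq I_i}\Big(p_i(C_{ij})-(\inf C_{ij}-\inf I_i)\Big).
\end{equation}
The series converges absolutely, since the sets $I_i\setminus C_{ij}$ are disjoint.

Two nested systems are \emph{isomorphic} if there are a bijection $j\mapsto j'$ between their blocks and bijections $C\mapsto C'$ from $\cC_j$ to $\cC'_{j'}$ such that
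\begin{enumerate}[(1)]
\item $\Leb(I_j)=\Leb(I'_{j'})$, and $Q_j$ is equivalent to $Q'_{j'}$ under $C\mapsto C'$;
\item $I_i\subseteq C$ if and only if $I'_{i'}\subseteq C'$, for all $i$ and all children $C$;
\item $\beta_j=\beta'_{j'}$ for all $j$.
\end{enumerate}

\begin{theorem}\label{thm:tour}
Every tournament limit is represented by the sum of a nested system. The prime nodes of the sum of any nested system are exactly its blocks. Two nested systems represent the same limit if and only if they are isomorphic.
\end{theorem}

\begin{proof}
\textit{The prime nodes of a sum.} Let $W$ be the sum of a nested system. A point $z\notin I_j$ either lies in some $I_i\setminus C_{ij}$, where $Q_i$ joins it in one direction to all of $C_{ij}$, or is joined to the interval $I_j$ by the natural order. So $I_j$ is a module. By Lemma \ref{lem:primeblock} it is a prime node with children $\cC_j$. For any other node $A$, the set $A^{(2)}$ is disjoint from all $I_j^{(2)}$, so $Q_A$ is a restriction of the kernel $\one_{\{x<y\}}$ on $A$. That kernel is reducible, so $Q_A$ is not prime by Lemma \ref{lem:primeblock}.

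\textit{Existence.} Let $W$ be any tournament kernel, and take its decomposition. For each prime node $A$, choose an enumeration of its children and a measure isomorphism $\theta_A:A^\circ\to(0,\mu(A^\circ))$. Replace $Q_A$ by the degenerate block in which $A^\circ$ comes first, ordered by $\theta_A$, followed by the children in the chosen order. Let $W^0$ be the resulting tree sum.

The directed triangle $\sC_3$ is prime, so by Theorem \ref{thm:density} the tournament $G(\infty,W^0)$ is a.s.\ a linear order. Put $u(x)=\int W^0(y,x)\,d\mu(y)$. Then $u(X_i)$ is the limiting proportion of predecessors of $i$. By exchangeability the rank of $i$ in $[n]$ is uniform, so $u$ is uniformly distributed. An edge from $i$ to $j$ forces $u(X_i)\le u(X_j)$, so $W^0(x,y)=\one_{\{u(x)<u(y)\}}$ a.e.

Each member $B$ of the hierarchy is a module of $W^0$. Let $b(B)$ be the measure of the set of outside points dominating it in $W^0$. Then $b(B)\le u\le b(B)+\mu(B)$ on $B$. As $u$ is uniform, $B$ is the preimage of the interval $(b(B),b(B)+\mu(B))$. For a prime node $A$ we have $u=b(A)+\theta_A$ on $A^\circ$, so $u$ is an isomorphism there. Hence $Q_A$ is the pull--back under $u$ of a block on the corresponding intervals. This block is prime, since saturated sets correspond bijectively. These blocks form a nested system. Outside the sets $A^{(2)}$ of the prime nodes we have $W=W^0$, so $W$ is the pull--back under $u$ of the sum of this system.

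\textit{Uniqueness.} If two sums are equivalent, then by Lemmas \ref{lem:coupling} and \ref{lem:pullback} their prime nodes correspond to those of a common pull--back. Pulling back preserves measures, samples, inclusions and the measure of the set dominating a module. So the systems are isomorphic.

Conversely, take two isomorphic systems, and enumerate corresponding children in the same way. Apply the construction above to both sums. This replaces each system by an isomorphic one with an equivalent sum, in which every $I_j$ consists of the interval $I_j^\circ$ followed by its children in the chosen order. By (1), the numbers $p_i(C)$ and $\inf C-\inf I_i$ now agree in the two systems. By (2), (3) and \eqref{eq:beta}, so do the numbers $\inf I_j$. Thus the two systems have the same intervals and the same children, and their blocks are equivalent.

To compare the sums, reveal the position of each sample point outside $\bigcup_jI_j^\circ$, and only the index $j$ for a point in $I_j^\circ$. The $I_j^\circ$ are disjoint intervals, not split by any $I_i$ or any child. So this determines which pairs lie in each $I_j^{(2)}$, and the directions of all other pairs. As in the proof of Theorem \ref{thm:main}, the remaining edges are conditionally independent samples of the blocks, given their records of children. Their laws agree, so the sums are equivalent.
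\end{proof}

To recover the decomposition of \cite{Th}, consider the open set $\bigcup_jI_j$. Each of its connected components is the union of an increasing sequence of intervals $I_j$. These are irreducible modules, so the component is an irreducible module too. A pair of points which do not share a component is joined according to the natural order. Hence the components are the irreducible summands of \cite{Th}, and their complement is the transitive part.

We end with a limit for which that decomposition is trivial, but which needs the full generality of tree sums. It is inspired by the Cantor--type direct sum in \cite[Section 6]{Th}.

\begin{example}\label{ex:cantor}
Work on $(-1,1)$ with normalised Lebesgue measure. Let $Z\subseteq[0,1]$ be a perfect nowhere dense set of Lebesgue measure $1-\varepsilon$ containing $0$ and $1$. For each component $(a,b)$ of $[0,1]\setminus Z$, take the block $\sC_3$ on $(-b,b)$ with children $(-b,-a)$, $(-a,a)$ and $(a,b)$. The sum $W$ is obtained from $\one_{\{x<y\}}$ by reversing the edges between $(-b,-a)$ and $(a,b)$ for every such component.

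Consider the hierarchy formed by the intervals $(-t,t)$ with $0<t\in Z$ and the intervals $\pm(a,b)$. Its nodes are the prime nodes $(-b,b)$ and the degenerate nodes $\pm(a,b)$. Its dust is $Z\cup(-Z)$, coloured $+$ on the negative side and $-$ on the positive side. Every segment contains a prime node, so this is the decomposition of $W$. The whole space is not a node, and it is irreducible by Lemma \ref{lem:pure}(c). By Lemma \ref{lem:primeblock}, $W$ is therefore not a substitution into any prime or degenerate block. The prime nodes are ordered by inclusion like the rationals, and the sets $A^{(2)}$ of all nodes have total measure at most $2\varepsilon$.
\end{example}

\end{document}
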